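\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Classical Surrogates for Every Clifford--Rotation Layer:\\ Limits of Hybrid-Quantum Architecture Search for PPO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An architecture search by Zada for Proximal Policy Optimization (PPO) found no benefit from quantum layers of up to ten qubits on CartPole. We prove a limit on what any larger search over the same kind of gates can find. For every $n$-qubit layer made of Clifford gates and Pauli rotations with independent uniform angles, we construct a classical network of width $n^{O(\log(1/\varepsilon))}$ that has the same parameters and mean squared error $\varepsilon$. The width does not depend on depth or connectivity. Earlier general guarantees needed noise, small angles or locally scrambling layers, and ours needs none of these. The exponent is optimal for Pauli propagation: we give a layer with inverse-polynomial variance that requires $n^{\Omega(\log n)}$ Pauli strings, however they are selected. We also cover trained layers whose angles lie within $\ell_1$ distance $R$ of their initial values. In any classical environment with low-dimensional observations, an entire search with such training can be reproduced classically in time $\exp((R+1)\,\mathrm{polylog}\,n)$. No choice of architecture therefore gives an exponential advantage unless training moves the angles a polynomial distance.
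\end{abstract}

\section{Introduction}

Quantum machine learning hopes to profit from functions that classical computers cannot evaluate. Because present devices are small, a common design places a variational circuit between classical layers and trains the whole network. Here a \emph{hybrid model} is a network of this kind, and a \emph{quantum layer} is the circuit inside it.

Zada \cite{zada} used Regularized Evolution to search over hybrid models for PPO on CartPole. Among 666 distinct models the ten best were classical, and the best hybrid scored 339.7 against 442.6 for the winner. The study concluded that current variational layers show no sign of an advantage. An experiment cannot tell whether more qubits, another entangling pattern or another environment would change that conclusion.

In this paper we treat all of these choices at once. We enlarge the search space to every layer built from Clifford gates and Pauli rotations, and prove three results.
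\begin{enumerate}
\item Every such layer has a quasi-polynomial classical surrogate at random initialization (Theorem~\ref{thm:main}).
\item Training can raise the classical cost at most exponentially in the distance travelled by the angles, and this extends to a whole search (Theorem~\ref{thm:train} and Corollary~\ref{cor:search}).
\item No selection of Pauli strings can make the surrogate polynomial (Theorem~\ref{thm:lower}).
\end{enumerate}

The remaining sections are arranged as follows.

Sec.~\ref{related} compares these results with earlier experiments and theorems.

Sec.~\ref{background} recalls the algorithms involved.

Sec.~\ref{analysis} defines the search space and its constraints, then states and proves the results.

Secs.~\ref{conclusions} and \ref{future} give the consequences for design and the questions left open.

\section{Related Work}\label{related}

The experimental evidence since \cite{zada} is mixed. Tseng, Chen and Kao (2026) \cite{tseng}, for instance, report hybrid PPO agents that match classical ones with fewer parameters. Such comparisons do not decide whether a quantum computer is needed to run the agent. On that question, Rodriguez-Grasa et al.\ (2026) \cite{rodriguez} dequantize quantum Q-learning, given uniform state--action samples and spectral conditions on a kernel. Sequeira (2026) \cite{sequeira} gives simulation criteria for policies made of commuting rotations, building on Van den Nest (2011) \cite{vdn}.

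For noncommuting circuits the main tool is Pauli propagation. Fontana et al.\ (2023) \cite{fontana} proved average-case guarantees for Clifford gates and random rotations in the presence of noise. Lerch et al.\ (2024) \cite{lerch} and Meyer et al.\ (2025) \cite{meyer} treat small patches of the parameter space, either near a Clifford circuit or with data from a quantum device. We borrow their use of Taylor expansion, but our patch is centred at a random point and needs no quantum data.

The closest theorem is due to Angrisani et al.\ (2024) \cite{angrisani}. They obtain the cost $n^{O(\log(1/\varepsilon))}$ per layer for noiseless circuits in which the law of \emph{every} layer is invariant under random single-qubit Clifford gates. Under this local scrambling assumption they allow general states, observables and shallow non-Clifford entanglers. They point out that rotations about a single axis fall outside their analysis. One of the two templates in \cite{zada} is of that kind, and a mutation that deletes a rotation can also break the assumption. We remove the assumption entirely when the fixed gates are Clifford. Cerezo et al.\ \cite{cerezo} argued case by case that models without barren plateaus are classically simulable. Theorem~\ref{thm:main} proves an average-case, quasi-polynomial form of this for the whole Clifford--rotation class.

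Several ingredients are known. Nemkov et al.\ (2023) \cite{nemkov} use the orthogonality of Pauli paths and prune paths whose expectation must vanish. Heyraud et al.\ (2023) \cite{heyraud} and Letcher et al.\ (2024) \cite{letcher} estimate second moments by sampling Clifford circuits. Teng et al.\ (2025) \cite{teng} merge strings related by a symmetry. Our new step is to truncate by the second moment of a string in the \emph{state}, and to count the survivors modulo the stabilizers that the circuit has not yet disturbed (Lemma~\ref{lem:count}).

On the negative side, Hirviniemi et al.\ (2026) \cite{hirviniemi} propose non-concentrating random circuits designed to resist Pauli propagation. Our lower bound holds for uniform angles and every selection rule, and it matches our upper bound.

\section{Background}\label{background}

\subsection{PPO and Regularized Evolution}

PPO \cite{ppo} trains an actor and a critic by gradient steps on a clipped objective. Regularized Evolution \cite{real} repeatedly mutates the best member of a random sample of architectures, trains the child and retires the oldest member. Both algorithms are classical, and they touch a quantum layer only through its outputs and their derivatives.

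An output $F$ has the form $A+B\cos\varphi_t+C\sin\varphi_t$ in each rotation angle $\varphi_t$. Derivatives therefore reduce to outputs by the parameter-shift rule \cite{mitarai}:
\begin{equation}\label{eq:shift}
\partial_tF(\varphi)=\tfrac12\left[F(\varphi+\tfrac\pi2e_t)-F(\varphi-\tfrac\pi2e_t)\right].
\end{equation}

\subsection{Pauli Propagation}

We identify the Pauli strings $\{I,X,Y,Z\}^{\otimes n}$ with $\mathbb F_2^{2n}$, so that $P+P'$ is the string proportional to $PP'$. For a subspace $\cN$, let $\cN^\perp$ be the subspace of strings commuting with all of $\cN$. For a rotation $U=e^{-i\varphi G/2}$ about a string $G$,
\begin{equation}\label{eq:rot}
U^\dagger PU=\begin{cases}P&\text{if }PG=GP,\\ \cos\varphi\;P+\sin\varphi\;iGP&\text{otherwise.}\end{cases}
\end{equation}
In the second case $iGP$ is the string $P+G$ up to a sign. Pauli propagation applies \eqref{eq:rot} from the readout back to the input and discards strings along the way.

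\section{Analysis}\label{analysis}

\subsection{The Layers Covered}

A \textbf{layer} starts from $|0^n\rangle$, applies any sequence of Clifford gates and $m$ Pauli rotations, and outputs the expectation $F(\varphi)\in[-1,1]$ of a Pauli string. We take $n,m\ge2$ and write $L$ for $n$ plus the number of gates. A circuit with several readouts counts as several layers that share their angles.

On the first $a$ qubits, where $0\le a\le n$, the circuit opens with the block $R_X,R_Z,R_Y,R_Z$. The angle of this $R_X$ is an \emph{encoding angle}, and all other angles are \emph{trainable}. We write
\[
\varphi=x+\theta ,
\]
where $x\in\mathbb R^m$ is an arbitrary input and the parameter vector $\theta$ is zero at the encoding angles. With PennyLane's default axes, this includes both templates of \cite{zada}:
\begin{enumerate}
\item \textbf{Strong layers} have $a=n$.
\item \textbf{Basic layers} consist of $R_X$ and CNOT gates. They have $a=0$, because each encoding rotation merges with the first trainable rotation on its qubit.
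\end{enumerate}
It also includes other axes, many-qubit rotations, idle qubits, and data re-uploading with trainable biases.

\subsection{Constraints}

\begin{enumerate}
\item Trainable angles are initialized independently and uniformly on $[0,2\pi)$. The symbol $\E$ averages over this law unless stated otherwise.
\item A \emph{shot} is one $\pm1$ sample of one readout. Joint samples of many readouts are not covered, except as noted after Corollary~\ref{cor:search}.
\item Time counts arithmetic operations, including sines and cosines.
\end{enumerate}

\subsection{Results}

\subsubsection{A classical network for every layer}

Our classical networks are feed-forward. A unit on level zero is a product of Bloch components of the opening blocks. A unit on level $t\ge1$ combines at most two units of the previous level, with weights among $\pm1$, $\pm\cos\varphi_t$ and $\pm\sin\varphi_t$. The network thus has the same parameters as the layer.

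\begin{theorem}\label{thm:main}
For every layer and every integer $k\ge1$, there is such a network $g$, with at most $m+1$ levels and width at most $W=e(3n)^{k+1}$, for which
\[
\E\big(F(x+\theta)-g(x+\theta)\big)^2\le2^{-k}\qquad\text{for every }x\in\mathbb R^m .
\]
Given only the architecture, a classical algorithm finds $g$ with probability at least $1-\delta$ in time $W\cdot\mathrm{poly}(L,2^k,\log(1/\delta))$.
\end{theorem}

We begin with some notation. Commute all Clifford gates to the end and absorb them in the readout $O$. The circuit then consists of the opening blocks followed by rotations $U_t=e^{-i\varphi_tG_t/2}$, renumbered as $t=1,\dots,m'$ with $m'=m-4a$. Signs of the $G_t$ are absorbed in the angles, and the sign of $O$ in the output. For fixed $x$, these angles are independent and uniform. Let $\rho_0$ be the state after the opening blocks, and put
\[
\rho_t=U_t\rho_{t-1}U_t^\dagger,\qquad \beta_t(P)=\tr(P\rho_t).
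\]

Let $\cN_t$ be the space of $Z$-strings on the last $n-a$ qubits that commute with $G_1,\dots,G_t$. Define the linear involution $T_t$ by $T_tP=P$ if $P$ commutes with $G_t$, and $T_tP=P+G_t$ otherwise.

Set $b_0(P)=0$ if $P$ has an $X$ or $Y$ on one of the last $n-a$ qubits. Otherwise set $b_0(P)=2^{-w}$, where $w$ counts the non-identity letters of $P$ on the first $a$ qubits. Finally, define
\begin{equation}\label{eq:b}
b_t(P)=\tfrac12\big(b_{t-1}(P)+b_{t-1}(T_tP)\big).
\end{equation}

Exponentially many strings can have $b_t(P)=1$, and they can have any weight. The next lemma shows that the strings with large $b_t$ nevertheless fall into few cosets of $\cN_t$.

\begin{lemma}\label{lem:count}
For every $t$:
\begin{enumerate}
\item[(i)] $\E\,\beta_t(P)^2\le b_t(P)$ for all $P$ and $x$;
\item[(ii)] $b_t$ is constant on cosets of $\cN_t$ and vanishes outside $\cN_t^\perp$;
\item[(iii)] for every $r\ge1$, the sum over cosets $C$ of $\cN_t$ satisfies
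\[
\Phi_t:=\sum_Cb_t(C)^r\le(1+3\cdot2^{-r})^n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a uniform angle $\varphi$ is independent of real random variables $A$ and $B$, then
\begin{equation}\label{eq:avg}
\E(A\cos\varphi\pm B\sin\varphi)^2=\tfrac12(\E A^2+\E B^2).
\end{equation}
Let $z\in[0,1]$ be the squared $Z$ component of a qubit after its encoding rotation. By \eqref{eq:avg}, the mean squared $X,Y,Z$ components after $R_Z$, $R_Y$ and $R_Z$ are, in turn,
\[
\left(\tfrac{1-z}2,\tfrac{1-z}2,z\right),\qquad
\left(\tfrac{1+z}4,\tfrac{1-z}2,\tfrac{1+z}4\right),\qquad
\left(\tfrac{3-z}8,\tfrac{3-z}8,\tfrac{1+z}4\right).
\]
The last three numbers are at most $1/2$. The blocks are independent, so (i) holds for $t=0$. Equations \eqref{eq:rot}, \eqref{eq:b} and \eqref{eq:avg} give the induction step.

(ii) and (iii). For $t=0$, claim (ii) is immediate and $\Phi_0=(1+3\cdot2^{-r})^a$. For $D\in\cN_t\subseteq\cN_{t-1}$ we have $T_t(P+D)=T_tP+D$, so $b_t$ is constant on cosets of $\cN_t$ by induction. Write $\mathcal A=\cN_{t-1}^\perp$. There are two cases.

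\emph{Case 1: $G_t\in\mathcal A$.} Then $\cN_t=\cN_{t-1}$, and $T_t$ preserves $\mathcal A$ and permutes the cosets. Hence $b_t$ vanishes outside $\mathcal A$. Convexity of $u\mapsto u^r$ gives $\Phi_t\le\Phi_{t-1}$.

\emph{Case 2: $G_t\notin\mathcal A$.} Then $\cN_t$ has index two in $\cN_{t-1}$. Each coset $C\subseteq\mathcal A$ of $\cN_{t-1}$ splits into two cosets of $\cN_t$: the part $C_0$ that commutes with $G_t$ and the part $C_1$ that anticommutes with it. The coset $C_1+G_t$ lies outside $\mathcal A$, where $b_{t-1}$ is zero. So \eqref{eq:b} gives
\[
b_t(C_0)=b_{t-1}(C),\qquad b_t(C_1)=b_t(C_1+G_t)=\tfrac12b_{t-1}(C),
\]
and $b_t$ vanishes on all cosets not obtained in this way. Since $\cN_t^\perp$ contains both $\mathcal A$ and $G_t$, claim (ii) follows. Also $\Phi_t=(1+2\cdot2^{-r})\Phi_{t-1}$.

Case 2 lowers $\dim\cN_t$ by one, so it occurs at most $n-a$ times, however deep the circuit is. This proves (iii).
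\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=2^{-k}$. For each $t$, take a union $\cK_t$ of cosets of $\cN_t$, chosen independently of the angles, such that
\begin{equation}\label{eq:K}
\{P:b_t(P)\ge\tau\}\subseteq\cK_t\subseteq\{P:b_t(P)\ge\tau/2\}.
\end{equation}
Let $\Pi_t$ be the linear map on operators that deletes all strings outside $\cK_t$. Define linear functionals
\[
g_0(A)=\tr\big(\Pi_0(A)\rho_0\big),\qquad g_t(A)=g_{t-1}\big(U_t^\dagger\,\Pi_t(A)\,U_t\big),
\]
and output $g=g_{m'}(O)$.

\emph{Error.} We show by induction that $d_t(P):=\E(\beta_t(P)-g_t(P))^2\le\tau$ for all $P$. If $P\notin\cK_t$, then $g_t(P)=0$, and Lemma~\ref{lem:count}(i) gives $d_t(P)\le b_t(P)<\tau$. If $P\in\cK_0$, then $d_0(P)=0$. If $t\ge1$ and $P\in\cK_t$, then $\beta_t(P)$ and $g_t(P)$ obey the same recurrence \eqref{eq:rot}. The errors on level $t-1$ do not depend on $\varphi_t$, so \eqref{eq:avg} gives
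\[
d_t(P)=\tfrac12\big(d_{t-1}(P)+d_{t-1}(T_tP)\big)\le\tau .
\]
Taking $t=m'$ and $P=O$ proves the error bound.

\emph{One unit per coset.} We claim that $g_t(AD)=g_t(A)$ for every operator $A$ and every $D\in\cN_t$. Since $\cK_t$ is a union of cosets, $\Pi_t(AD)=\Pi_t(A)D$. For $t=0$ the claim now follows from $D\rho_0=\rho_0$. For $t\ge1$ it follows by induction, because $D$ commutes with $U_t$ and lies in $\cN_{t-1}$.

Every $P\in\cK_t$ commutes with $D$, by Lemma~\ref{lem:count}(ii). Hence $g_t(P+D)=\pm g_t(P)$, where the sign comes from multiplying the strings and does not depend on the angles. One unit for each coset in $\cK_t$ is therefore enough, and \eqref{eq:rot} expresses it through at most two units of the previous level.

\emph{Width.} Apply Lemma~\ref{lem:count}(iii) with $r=\log_2(3n)$. The number of cosets in $\cK_t$ is at most
\[
(2/\tau)^r(1+1/n)^n\le e(3n)^{k+1}.
\]

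\emph{Construction.} Unrolling \eqref{eq:b} gives $b_t(P)=\E_\xi\,b_0(T_1^{\xi_1}\cdots T_t^{\xi_t}P)$ for uniform $\xi\in\{0,1\}^{m'}$. Draw
\[
J=\big\lceil8\tau^{-2}\ln\big(2(m+1)4^n/\delta\big)\big\rceil
\]
vectors $\xi$ once, and let $\hat b_t(P)$ be the empirical mean. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ we have $|\hat b_t(P)-b_t(P)|\le\tau/4$ for all $t$ and $P$. The maps $T_1,\dots,T_t$ fix $\cN_t$ pointwise, so $\hat b_t$ is constant on its cosets. Thus $\cK_t=\{P:\hat b_t(P)\ge3\tau/4\}$ is a valid choice in \eqref{eq:K}.

Build the network backwards from $O$. Each retained unit requests at most two strings on the previous level. Test each of them with $\hat b$, and reduce those that pass to canonical coset representatives by Gaussian elimination. Abort if a level exceeds $W$ units, which cannot happen when \eqref{eq:K} holds. Each unit costs $J\cdot\mathrm{poly}(L)$ operations.
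\end{proof}

In particular, suppose that a polynomial-size layer has variance at least $1/\mathrm{poly}(n)$, the usual criterion for avoiding a barren plateau. Then a surrogate built in time $n^{O(\log n)}$ has mean squared error below any prescribed inverse-polynomial fraction of that variance.

\subsubsection{Trained layers and entire searches}

Trained angles are not uniform, and the inputs that an agent meets depend on its parameters. We therefore need a guarantee that holds simultaneously on a whole region. Let $\cX\subset\mathbb R^m$ be a \emph{reference set} of at most $K$ inputs, fixed before the initial parameters $\theta^0$ are drawn. Define
\[
\mathcal B_R=\big\{\varphi:\ \|\varphi-x-\theta^0\|_1\le R\text{ for some }x\in\cX\big\}.
\]

\begin{theorem}\label{thm:train}
Let $R\ge0$ and $0<\eta,\delta\le1/2$. For every layer, a classical algorithm given $\cX$ and $\theta^0$ produces a function $\tilde F$ such that, with probability at least $1-\delta$ over $\theta^0$ and its own randomness,
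\[
\sup_{\varphi\in\mathcal B_R}|F(\varphi)-\tilde F(\varphi)|\le\eta .
\]
The construction and each evaluation take time $\mathrm{poly}(L)\,n^{O(k)}$, where
\[
k=O\big(\log(K/\delta)+(R+\log(1/\eta))\log m\big).
\]
\end{theorem}

\begin{proof}
Put
\[
q=\big\lceil2eR+\log_2(2/\eta)\big\rceil,\qquad
k=\Big\lceil\log_2\frac{8K(2m+1)^qe^{2R}}{\eta^2\delta}\Big\rceil .
\]
Build $g$ by Theorem~\ref{thm:main} with failure probability $\delta/2$. Let $\Sigma$ be the set of sums of at most $q$ vectors of the form $\pm\frac\pi2e_t$, so that $|\Sigma|\le(2m+1)^q$. Apply Theorem~\ref{thm:main} to each input $x+s$ with $x\in\cX$ and $s\in\Sigma$. By Markov's inequality and a union bound, except with a further probability $\delta/2$,
\begin{equation}\label{eq:good}
|F(x+s+\theta^0)-g(x+s+\theta^0)|\le\tfrac12\eta e^{-R}\qquad\text{for all }x\in\cX,\ s\in\Sigma .
\end{equation}

Given $\varphi\in\mathcal B_R$, search $\cX$ to write $\varphi=\varphi^0+\Delta$ with $\varphi^0=x+\theta^0$ and $\|\Delta\|_1\le R$. By \eqref{eq:shift}, every partial derivative of $F$ of order $j$ is a signed average of $2^j$ values of $F$, and so is bounded by one. Taylor's theorem gives
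\[
\Big|F(\varphi)-\sum_{j<q}\frac1{j!}\sum_{t_1,\dots,t_j}\Delta_{t_1}\cdots\Delta_{t_j}\,\partial_{t_1}\cdots\partial_{t_j}F(\varphi^0)\Big|
\le\frac{R^q}{q!}\le\Big(\frac{eR}q\Big)^q\le\frac\eta2 .
\]
Expanding the derivatives by \eqref{eq:shift} turns the Taylor polynomial into a linear combination of the values $F(\varphi^0+s)$ with $s\in\Sigma$. The absolute values of its coefficients sum to at most $e^R$. Define $\tilde F$ by replacing $F$ with $g$ in this combination and clipping the result to $[-1,1]$. By \eqref{eq:good}, the replacement adds error at most $\eta/2$. Both $K$ and the number of terms are at most $2^k$, which gives the running time.
\end{proof}

A \textbf{run} is a classical randomized procedure that interacts with a classical environment, creates at most $Q$ layers and requests at most $Q$ shots. All its choices may be adaptive. When it creates a circuit, it names a reference set of size at most $K$ and then draws $\theta^0$. The run is \emph{stopped} just before its first request outside the corresponding $\mathcal B_R$. Regularized Evolution with PPO and any optimizer is such a procedure.

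\begin{corollary}\label{cor:search}
Let $n,m,L$ bound the sizes of the layers in a run, and let $0<\delta\le1/2$. A purely classical procedure reproduces the record of the stopped run within total variation distance $\delta$. The record includes all architectures, weights, trajectories and rewards. The additional time is
\[
\mathrm{poly}(L)\cdot n^{O(\log K+(R+\log(Q/\delta))\log m)} .
\]
\end{corollary}

\begin{proof}
For each new layer, apply Theorem~\ref{thm:train} with accuracy $\delta/Q$ and failure probability $\delta/(2Q)$. This is valid conditionally on the past, because $\theta^0$ is drawn after the architecture and the reference set. Answer each request with a $\pm1$ coin of mean $\tilde F(\varphi)$.

Couple the two procedures so that they share all other randomness until an answer differs. Some surrogate fails with probability at most $\delta/2$. For a surrogate that does not fail, the two coins can be coupled to differ with probability at most $\delta/(2Q)$. There are at most $Q$ requests, so the records differ with probability at most $\delta$.
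\end{proof}

\textbf{The reference set is small for control tasks.} Suppose that observations lie in $[0,1]^d$, and that the classical layers before the circuit are initially $\Lambda$-Lipschitz from $\ell_\infty$ to $\ell_1$, with $\Lambda\ge1$. Let $\cX$ be the image of the cell centres of a regular grid with $K=\lceil\Lambda\rceil^d$ cells. Every initial input is then within $1/2$ of $\cX$. Allowing a further $\pi/2$ for the shifts in \eqref{eq:shift}, the run is not stopped as long as
\[
\|\theta-\theta^0\|_1+\sup_o\|x(o)-x^0(o)\|_1+3\le R ,
\]
where $x^0(o)$ and $x(o)$ are the initial and current inputs for observation $o$. For constant $d$ (CartPole has $d=4$), constant $\delta$ and polynomial $L,Q,\Lambda$, the classical cost is $\exp((R+1)\,\mathrm{polylog}\,n)$.

\textbf{Some restriction on $R$ is necessary.} With $R=\pi m$, the region $\mathcal B_R$ contains every setting of the angles modulo $2\pi$, and hence arbitrary Clifford+$T$ circuits. A cost quasi-polynomial in both $R$ and $L$ would place BQP in classical randomized quasi-polynomial time.

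\textbf{Two kinds of layers in \cite{zada} need no restriction on $R$ or $K$.} The first kind passes all $2^n$ outcome frequencies to a dense classical layer. State-vector simulation samples it in time polynomial in the size of the hybrid model.

The second kind is the Basic layer, to which the estimator for commuting circuits \cite{vdn} applies. Moving its CNOT gates to the end leaves generators $X^{c_t}$ and a readout $Z^c$, with $c_t,c\in\mathbb F_2^n$. Passing the readout through the rotations and expanding in the $X$ eigenbasis gives
\[
F(\varphi)=\langle0^n|\exp\Big(i\sum_{t:\,c_t\cdot c=1}\varphi_tX^{c_t}\Big)|0^n\rangle
=2^{-n}\sum_{z\in\mathbb F_2^n}\cos\Big(\sum_{t:\,c_t\cdot c=1}(-1)^{c_t\cdot z}\varphi_t\Big).
\]
Drawing $z$ uniformly and tossing a coin with this cosine as its mean produces an exact shot in polynomial time.

\subsubsection{The width is optimal for Pauli propagation}

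Cut a circuit into an earlier part, which has angles $u$ and prepares $\rho(u)$, and a later part with angles $y$. A \emph{$W$-string surrogate} at this cut is a measurable function
\[
g(u,y)=\sum_{P\in\cK(y)}c_P(y)\tr\big(P\rho(u)\big),\qquad|\cK(y)|\le W .
\]
Both the strings and their coefficients may depend on $y$ in any way. This covers truncation of the propagated observable by weight, by frequency or by coefficient size.

\begin{theorem}\label{thm:lower}
For all integers $h\ge9$ and $k\ge1$, there is a layer with $n=(8k+1)2^h$ qubits, at most $n^2$ rotations and variance $V\ge2^{-8k-h}$ that has the following property. At one of its cuts, every $W$-string surrogate with mean squared error at most $V/2$ satisfies
\[
\log_2W\ge0.41\,hk-19k-2h-7 .
\]
\end{theorem}

Taking $k=h$ gives $V\ge n^{-9}$ and $W=n^{\Omega(\log n)}$. More generally, for large $h$, $h\le k\le2^h$ and $\varepsilon=2^{-9k-1}$, error $\varepsilon$ requires $W=n^{\Omega(\log(1/\varepsilon))}$. This matches Theorem~\ref{thm:main} up to the constant in the exponent.

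\begin{proof}
\emph{The circuit.} Put $N=2^h$, $M=8kN$ and $\kappa=(3/8)^h$. We use $N$ control qubits and $M$ register qubits, with $a=0$. On the control qubits take the pairwise anticommuting strings $\gamma_\mu=X_1\cdots X_{\mu-1}Z_\mu$, and write $\gamma(v)=\sum_\mu v_\mu\gamma_\mu$ for $v\in\mathbb R^N$. Then $\langle0^N|\gamma(v)|0^N\rangle=v_1$. By \eqref{eq:rot}, a rotation generated by $i\gamma_\mu\gamma_\nu$ rotates $v$ in the $(\mu,\nu)$ plane, as is standard for matchgates \cite{jozsa}.

We list the gates from the readout backwards. A \emph{tree} on one index is empty. A tree on $2^l$ consecutive indices consists of a tree on each half, followed by a root rotation generated by $i\gamma_\mu\gamma_\nu$, where $\mu$ and $\nu$ are the first indices of the two halves. A tree on all $N$ indices is \emph{marked by $j$} if its root generator is multiplied by $Z$ on register qubit $j$.

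The readout is $\gamma_1$. It meets trees marked by $1,\dots,M$, then one unmarked tree on all indices, and then the cut. Before the cut, register qubit $j$ receives $R_X(u_j)$. In total there are $M+(M+1)(N-1)\le n^2$ rotations.

\emph{One tree.} Let a tree act on a fixed $v\in\mathbb R^{2^l}$, and let $w$ be the first coordinate afterwards. We claim that
\begin{equation}\label{eq:tree}
\E w^2=2^{-l}|v|^2,\qquad \E w^4\le(3/8)^l|v|^4 .
\end{equation}
This is trivial for $l=0$. Otherwise $w=w_1\cos\varphi\pm w_2\sin\varphi$, where $w_1$ and $w_2$ come from the halves $v^{(1)}$ and $v^{(2)}$. Averaging over $\varphi$ gives
\[
\E w^2=\tfrac12\E(w_1^2+w_2^2),\qquad \E w^4=\tfrac38\E(w_1^2+w_2^2)^2 .
\]
By Minkowski's inequality and induction, $\E(w_1^2+w_2^2)^2\le(3/8)^{l-1}(|v^{(1)}|^2+|v^{(2)}|^2)^2$. This proves \eqref{eq:tree}.

Write $Z_S$ for the product of $Z$ over a set $S$ of register qubits. For $S\subseteq\{1,\dots,j-1\}$, the tree marked by $j$ maps
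\[
\gamma(v)Z_S\ \longmapsto\ \gamma(v')Z_S+\gamma(v'')Z_{S\cup\{j\}},
\]
where $|v''|^2=(w_1^2+w_2^2)\sin^2\varphi$ and $|v'|^2=|v|^2-|v''|^2$. The same calculation yields
\begin{equation}\label{eq:marked}
\E|v''|^2=|v|^2/N,\qquad\E|v''|^4\le\kappa|v|^4,\qquad|v'|\le|v| .
\end{equation}

\emph{The output.} It follows that
\[
F(u,y)=\sum_{S\subseteq\{1,\dots,M\}}\alpha_S(y)\prod_{j\in S}\cos u_j .
\]
Each $S$ arises from exactly one sequence of choices between $v'$ and $v''$, and the trees are independent. Applying \eqref{eq:marked} to the marked trees and \eqref{eq:tree} to the last tree gives
\[
\E\alpha_S^2=N^{-1-|S|}(1-1/N)^{M-|S|},\qquad\E\alpha_S^4\le\kappa^{|S|}.
\]
Adding $\pi$ to the root angle of the unmarked tree negates $F$, so $\E F=0$. Since $(1-\frac1{2N})^{2N}\ge\frac14$,
\[
V=\sum_S2^{-|S|}\E\alpha_S^2=\frac1N\Big(1-\frac1{2N}\Big)^M\ge2^{-8k-h}.
\]
Under the probabilities $2^{-|S|}\E\alpha_S^2/V$, the size $|S|$ is binomial with mean $M/(2N-1)\ge4k$. By the Chernoff bound, the sets with $|S|<k$ carry at most $e^{-9k/8}V\le V/3$ of the variance.

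For the larger sets put $\zeta=2e(3/4)^h$, which is at most $1/2$ when $h\ge9$. Using $\binom Mj\le(8eN)^j$ for $j\ge k$, we obtain
\begin{equation}\label{eq:fourth}
\sum_{|S|\ge k}4^{-|S|}\E\alpha_S^4\le\sum_{j\ge k}(2eN\kappa)^j=\sum_{j\ge k}\zeta^j\le2\zeta^k .
\end{equation}

\emph{The surrogate.} Each $\tr(P\rho(u))$ is zero or a signed monomial, with one factor from $\{1,\cos u_j,\sin u_j\}$ for each $j$. Distinct monomials are orthogonal. For fixed $y$, the surrogate contains the monomial $\prod_{j\in S}\cos u_j$ for at most $W$ sets $S$. Call this family $\mathcal S(y)$. Orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:fourth} give
\[
\E(F-g)^2\ \ge\ V-\E\sum_{S\in\mathcal S(y)}2^{-|S|}\alpha_S^2\ \ge\ V-\frac V3-\sqrt{2W\zeta^k}.
\]
An error of at most $V/2$ therefore forces $W\ge V^2/(72\zeta^k)$. The theorem follows from $\log_2(4/3)>0.41$, $\log_2(2e)<3$ and $\log_272<7$.
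\end{proof}

The networks of Theorem~\ref{thm:main} are surrogates of this type. Before the cut, each string has at most one nonzero path to the input, so each unit at the cut equals either $\tr(P\rho(u))$ or zero.

Theorem~\ref{thm:lower} limits a method and is not a hardness result. In its circuit one can sample the register in the $Z$ basis and then follow a single vector in $\mathbb R^N$.

\section{Conclusions}\label{conclusions}

The results have the following consequences for hybrid design.
\begin{itemize}
\item \textbf{Architecture alone cannot give an exponential advantage.} At uniform initialization, every Clifford--rotation layer has a classical surrogate. Its size is polynomial for constant error and quasi-polynomial for inverse-polynomial error, for any depth and entangling pattern.
\item \textbf{The distance trained is the quantity to record.} With low-dimensional observations and polynomial resources, a search with $R=n^{o(1)}$ can be reproduced classically, leaderboard included, in time $\exp(n^{o(1)})$.
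\item \textbf{Avoiding a barren plateau does not make Pauli propagation polynomial.} Even with uniform angles and inverse-polynomial variance, it can need $n^{\Theta(\log n)}$ strings.
\item \textbf{These are statements about scaling.} At ten qubits, direct simulation is cheaper than our bounds. We do not predict how a particular multilayer perceptron ranks against a particular hybrid, and we do not exclude an advantage after long training.
\end{itemize}

\section{Future Work}\label{future}

We do not know whether every layer in this class can be simulated on average in polynomial time at inverse-polynomial error. By Theorem~\ref{thm:lower}, such an algorithm would have to do more than select Pauli strings. It is also open whether the width in Theorem~\ref{thm:main} can be made independent of $n$ at fixed error. The case $k=h$ of Theorem~\ref{thm:lower} shows that such a bound would be at least $2^{\Omega(\log^2(1/\varepsilon))}$. On the experimental side, measuring how $R$ grows with $n$ in successful PPO runs would show how much of current practice Corollary~\ref{cor:search} covers.

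\section*{Code and Data Availability}

This work is theoretical. No experiments were run, and no code or data were produced.

\end{document}
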